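\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{removal}{Removal lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Finite strongly induced-saturated graphs]{Finite strongly $H$-induced-saturated graphs \\ exist for almost all $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $H$-induced-saturated if it has no induced copy of $H$, but changing the adjacency of any one pair creates such a copy. Bonamy, Groenland, Johnston, Morrison and Scott constructed infinite $H$-free graphs with a much stronger property: every nonempty locally finite set of changes creates a copy of $H$. We prove a finite version of their theorem for an explicit class of graphs $H$, which contains almost all graphs, all paths on at least six vertices and all cycles on at least seven vertices. For every large $n$, we construct an $n$-vertex $H$-free graph in which every nonempty set of additions and deletions, with at most $cn/\log n$ changes at each vertex, creates an induced copy of $H$. The graph can be made to contain any prescribed $H$-free graph. Within our class, $cn/\log n$ can be replaced by a linear function if and only if $H$ has a pair of twins.
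\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ is \emph{$H$-free} if no induced subgraph of $G$ is isomorphic to $H$. It is \emph{$H$-induced-saturated}, or $H$-IS, if it is $H$-free and ceases to be so whenever one edge is added or deleted. Graphs are finite unless we say otherwise.

The notion goes back to Martin and Smith \cite{martin}, who found that no $P_4$-IS graph exists. Behrens, Erbes, Santana, Yager and Yeager \cite{behrens} and Axenovich and Csik\'os \cite{axenovich} gave constructions for several families, including odd cycles and many trees. After work of R\"aty \cite{raty} and of Cho, Choi and Park \cite{cho}, Dvo\v{r}\'ak \cite{dvorak} dealt with all paths on at least six vertices. Choi \cite{choi} recently completed the case of cycles. If only deletions are considered, then every non-complete $H$ has a saturated graph, as conjectured by Fan, Hajebi, Hajebi and Spirkl \cite{fan} and proved by Liu \cite{liu}.

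These results concern a single change. Bonamy, Groenland, Johnston, Morrison and Scott \cite{bonamy} asked the broader question of how isolated an $H$-free graph can be among all $H$-free graphs. For every $H$ that is neither complete nor edgeless, they constructed a countably infinite $H$-free graph in which every nonempty locally finite set of changes creates a copy of $H$. They call such graphs \emph{strongly} $H$-induced-saturated. Their main method protects each pair by adding new vertices, which bring new pairs to protect, and so it never terminates.

We study their question for finite graphs. An \emph{$r$-perturbation} of $G$ is a graph $G'\neq G$ on the same vertex set such that each vertex lies in at most $r$ pairs on which $G$ and $G'$ differ. We say $G$ is \emph{$(H,r)$-IS} if $G$ is $H$-free and no $r$-perturbation of $G$ is $H$-free. Already for $r=1$, this demands more than being $H$-IS.

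Two vertices are \emph{twins} if they have the same neighbours among the remaining vertices. Call a graph \emph{solid} if
\begin{itemize}
\item[(S1)] it is $3$-connected;
\item[(S2)] it has no non-adjacent twins;
\item[(S3)] its vertices can be ordered so that the first two are adjacent, and every later vertex is adjacent to both ends of some edge among the earlier vertices.
\end{itemize}

\begin{theorem}\label{main}
Let $H$ be neither complete nor edgeless, and suppose that $H$ or its complement $H^c$ is solid. Let $X$ be any $H$-free graph. There is $c>0$ such that, for every sufficiently large $n$, some $(H,cn/\log n)$-IS graph on $n$ vertices contains $X$ as an induced subgraph. If $H$ has a pair of twins, then $cn/\log n$ can be replaced by $cn$.
\end{theorem}

The hypothesis holds for almost all graphs. Indeed, a random graph is with high probability $3$-connected, has no twins and has connected neighbourhoods, and a connected graph with connected neighbourhoods satisfies (S3).

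It also holds for every connected triangle-free graph $H$ containing an induced $P_6$. The complement of the path $123456$ is a triangular prism with one extra edge, so it is $3$-connected, and the order $1,3,5,6,4,2$ satisfies (S3). Any other vertex has at most three neighbours on the path in $H$. In $H^c$ it therefore has at least three, two of which are adjacent. Finally, $H$ has no adjacent twins. So $H^c$ is solid. In particular, Theorem~\ref{main} applies to all paths on at least six vertices, all cycles on at least seven vertices and all trees of diameter at least five. It thus strengthens the existence theorems of \cite{dvorak} and \cite{choi}.

No bound larger than $n$ is possible, so Theorem~\ref{main} is optimal up to the logarithm. Our second result shows that without twins some loss is unavoidable, whether or not $H$ is solid.

\begin{theorem}\label{upper}
Let $H$ be any graph without twins, and let $\eps>0$. For sufficiently large $n$, there is no $(H,\eps n)$-IS graph on $n$ vertices.
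\end{theorem}

Section 2 defines the graphs $G_n$ used for Theorem~\ref{main}, and Section 3 verifies their properties. Theorem~\ref{upper} is proved in Section 4.

\section{Construction}

Taking complements if necessary, we assume that $H$ is solid. Put $h=|V(H)|$ and fix an edge $uv$ of $H$. If $H$ has twins, they are adjacent by (S2), and we take $u,v$ to be twins.

Given a graph $Z$ and a map $\pi\colon S\to V(Z)$, the \emph{blow-up} of $Z$ along $\pi$ is the graph on $S$ in which $xy$ is an edge exactly when $\pi(x)\pi(y)$ is. The fibres of $\pi$ are its \emph{cells}. We use two facts that are also basic in \cite{bonamy}. By (S2), a blow-up of an $H$-free graph is $H$-free. By (S1), so is the disjoint union of two $H$-free graphs, and so is the graph obtained by gluing them along an edge.

Call an edge of an $H$-free graph \emph{critical} if deleting it creates an induced copy of $H$.

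\begin{claim}\label{block}
Every $H$-free graph is an induced subgraph of an $H$-free graph all of whose edges are critical.
\end{claim}

Let $W$ be the graph given by Claim~\ref{block} for the disjoint union of $X$ and $H-uv$. Thus $u,v$ are non-adjacent vertices of $W$, and joining them creates a copy of $H$. We will cover $G_n$ by blow-ups of $W$ so that every non-edge plays the part of $uv$ in one of them, while every triangle stays inside one of them.

\medskip
\textbf{Units.} A \emph{unit} is a blow-up of $W$ with nonempty cells. The \emph{role} of a vertex of a unit is its image in $W$. For $w\in\{u,v\}$, to \emph{attach} an outside vertex $x$ to a unit $\alpha$ \emph{as $w$} means to join $x$ to all vertices of $\alpha$ whose roles lie in $N_W(w)$.

\medskip
\textbf{Clusters.} Define the set of \emph{options}
\[
O=\mathbb Z_4\times V(W)\times\{u,v,0\}.
\]
A \emph{cluster} consists of disjoint units, arranged in four \emph{layers} indexed by $\mathbb Z_4$. Layer $\ell$ contains a unit $\alpha(\ell,o,w)$ for each $o\in O$ and $w\in V(W)$. Layer $0$ also contains one further unit $\sigma$.

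For an option $o$ with last coordinate $\tau$, let $N_o$ be the set consisting of
\begin{itemize}
\item the vertices with roles in $N_W(u)$ in the units $\alpha(\ell,o,w)$, for all $\ell$ and $w$;
\item if $\tau\neq0$, the vertices with roles in $N_W(\tau)$ in $\sigma$.
\end{itemize}
The edges between the units of a cluster are given by the following rule.
\begin{itemize}
\item[(A1)] For all $\ell,o,w$, every vertex of layer $\ell-1$ that has role $w$ and is not in $N_o$ is attached to $\alpha(\ell,o,w)$ as $v$.
\end{itemize}
Any two cells of a cluster are joined either completely or not at all. Let $\kappa$ be the number of cells in a cluster; it depends only on $W$.

\medskip
\textbf{The graph $G_n$.} For large $n$, put
\[
m=\lceil 3\cdot4^{\kappa+1}\ln n\rceil,\qquad s=\Big\lfloor\frac{n}{12\kappa m}\Big\rfloor.
\]
Take twelve disjoint \emph{sides} $V_j$, for $j\in\mathbb Z_{12}$, each a disjoint union of $m$ clusters. Give every cell $s$ or $s+1$ vertices, so that there are $n$ vertices in total. Let
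\[
M_j=V_{j+1}\cup V_{j+3}\cup V_{j+7}.
\]
The sets $\{1,3,7\}$ and $\{-1,-3,-7\}$ partition the odd residues modulo $12$, and every even residue is a difference of two elements of $\{1,3,7\}$. Consequently:
\begin{itemize}
\item[(P1)] if $i,j$ have different parity, exactly one of $V_i\subseteq M_j$ and $V_j\subseteq M_i$ holds;
\item[(P2)] if $i,j$ have the same parity, then $V_i\cup V_j\subseteq M_k$ for some $k$.
\end{itemize}
The side $V_j$ will take care of the non-edges inside $M_j$ and of those between $M_j$ and $V_j$. A cyclic division of labour of this kind is familiar from the finite model property of two-variable logic \cite{gradel}.

All edges still to be added will join sides of different parity, so the graph on each $M_j$ is already determined.

\begin{claim}\label{marks}
For each $j$, there are maps $\tau_K\colon M_j\to\{u,v,0\}$, one for every cluster $K$ in $V_j$, such that
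\begin{itemize}
\item[(M1)] each set $\{x\in M_j:\tau_K(x)\neq0\}$ is independent;
\item[(M2)] for all distinct non-adjacent $x,y\in M_j$, some $K$ has $\tau_K(x)=u$ and $\tau_K(y)=v$.
\end{itemize}
\end{claim}

Fix such maps. For $x\in M_j$ and a cluster $K$ in $V_j$, the \emph{option of $x$ at $K$} is the triple formed by the layer of $x$ in its own cluster, the role of $x$, and $\tau_K(x)$. One more rule completes $G_n$.
\begin{itemize}
\item[(A2)] If $x$ has option $o$ at $K$, then $x$ is attached as $u$ to every unit $\alpha(\ell,o,w)$ of $K$. If $\tau_K(x)\neq0$, then $x$ is also attached as $\tau_K(x)$ to the unit $\sigma$ of $K$.
\end{itemize}
By (P1), no vertex of $K$ is attached to the unit of $x$. So if $x$ has option $o$ at $K$, its neighbourhood in $K$ is exactly $N_o$.

\section{Proof that the construction works}

We begin with the two claims used above. Claim~\ref{block} is essentially due to Liu \cite{liu}: it follows from the main theorem there by gluing. In our setting there is a short direct proof, which we include.

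\begin{proof}[Proof of Claim~\ref{block}]
We first describe an operation on an $H$-free graph $Z$ with a critical edge $ab$. It depends on a set $A$, which is either $\{a\}$ or $\emptyset$. Let $e_1,\dots,e_q$ be the edges of $Z$ with $e_j\cap\{a,b\}=A$, and choose bijections $\psi_j\colon e_j\to\{a,b\}$ fixing $A$. Free groups are residually finite, so some finite group $\Gamma$ has generators $t_1,\dots,t_q$ satisfying no nontrivial relation of length at most $4h+4$. In its Cayley graph, with edges $\{g,gt_j\}$, every ball of radius $2h+1$ induces a tree.

Take copies $Z_g$ of $Z$, for $g\in\Gamma$, which share $A$ and are otherwise disjoint. Write $e_j^g$ for the copy of $e_j$ in $Z_g$, and let
\[
S_g=V(Z_g)\cup\bigcup_{j=1}^q e_j^{gt_j^{-1}}.
\]
Define $\pi_g\colon S_g\to V(Z)$ to be the natural map on $Z_g$ and $\psi_j$ on $e_j^{gt_j^{-1}}$. Let $Z^*$ be the union of the blow-ups of $Z$ along the maps $\pi_g$. Two different sets $S_g$ meet either in at most one vertex, or in a copy of some $e_j$, which is an edge of both blow-ups. So each $S_g$ induces exactly its own blow-up.

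We show that $Z^*$ is $H$-free. A copy of $H$ stays connected after the removal of $A$, and an edge avoiding $A$ joins copies of $Z$ whose indices are at distance at most two. So it suffices to consider the subgraph induced by the $Z_g$ with $g$ in a ball of radius $2h$. Add these copies one at a time, in order of distance from the centre. Suppose $Z_g$ is added next, and let $p$ be the parent of $g$.
\begin{itemize}
\item If $g=pt_j$, then all earlier neighbours of the new vertices lie in $e_j^p$. We are gluing on a blow-up of $Z$ along this edge.
\item If $p=gt_j$, first add the vertices $z\in e_j^g\setminus A$ one at a time. When $z$ is added, its neighbours all lie in $S_p$, and it is a non-adjacent twin of the copy of $\psi_j(z)$ in $Z_p$. Adding the remaining vertices then amounts to gluing on $Z_g$ along $e_j^g$.
\end{itemize}
Each step preserves $H$-freeness, as required.

An edge of $S_g$ whose image under $\pi_g$ is critical is itself critical, since $S_g$ contains a copy of $Z$ through it. In particular, every $e_j^g$ is critical, because $\pi_{gt_j}$ maps it to $ab$.

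Now let $ab$ be a non-edge of $H$. Applying the operation to $H+ab$ with $A=\{a\}$ gives a graph $U$ in which all edges at $a$ are critical. For each edge $xz$ of $H+ab$ with $x\in\{a,b\}$ and $z\notin\{a,b\}$, glue a copy of $U$ along $xz$, with its vertex $a$ placed at $x$. In the resulting graph, every edge meeting $\{a,b\}$ is critical. Apply the operation to this graph with $A=\emptyset$, and call the result $D$. An edge of $S_g$ either has an image meeting $\{a,b\}$ or is some $e_j^g$. Hence all edges of $D$ are critical. To finish, glue a copy of $D$ onto each edge of the given $H$-free graph.
\end{proof}

\begin{proof}[Proof of Claim~\ref{marks}]
Choose the $m$ maps independently, each as follows. In every cluster of $M_j$, pick a uniformly random set of cells among those sets whose union is independent. Give each vertex of a picked cell the value $u$ or $v$ at random, and give all other vertices the value $0$. All these choices are independent.

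Condition (M1) always holds. For distinct non-adjacent $x,y$, their cells are both picked with probability at least $4^{-\kappa}$. So a given map sends $x$ to $u$ and $y$ to $v$ with probability at least $4^{-\kappa-1}$. Hence (M2) fails with probability at most $n^2\exp(-4^{-\kappa-1}m)\leq1/n$.
\end{proof}

The \emph{piece} of a unit $\alpha$ consists of $\alpha$ and all vertices attached to it.

\begin{claim}\label{pieces}
The vertices attached to any one unit form an independent set. Every piece induces a blow-up of $W$, and every edge of $G_n$ lies in exactly one piece.
\end{claim}

\begin{proof}
For a unit $\sigma$, the first statement is (M1). Consider a unit $\alpha(\ell,o,w)$ of a cluster $K$ in $V_j$. Note that two vertices of a cluster with the same layer and role are non-adjacent. The vertices attached by (A1) share their layer and role, so they are independent. The same holds for the vertices attached by (A2), since they all have option $o$ and there are no edges between different clusters of $M_j$. Finally, the vertices of the second kind have neighbourhood $N_o$ in $K$, while those of the first kind lie outside $N_o$.

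Between any two units, attachments go in at most one direction, and no vertex is attached to the same unit twice. So a piece is a blow-up of $W$, where a vertex attached as $w$ is mapped to $w$.

Every edge lies in some piece. An edge in the piece of $\alpha$ has an end in $\alpha$, by the first statement. If it also lay in the piece of another unit $\beta$, its other end would be in $\beta$, and there would be attachments between $\alpha$ and $\beta$ in both directions.
\end{proof}

\begin{claim}\label{free}
The graph $G_n$ is $H$-free.
\end{claim}

\begin{proof}
We first show that every triangle $xyz$ lies in a piece. It is enough to find two of its vertices in a common unit $\alpha$. These two are adjacent, so they cannot both be attached to the unit of the third vertex. The third vertex therefore lies in $\alpha$ or is attached to it.

Two of the vertices, say $x$ and $y$, lie in sides of the same parity. Being adjacent, they lie in the same cluster $K$. There are three cases.

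First suppose $z\in K$. Two of the three vertices lie in layers of the same parity. Rule (A1) only joins consecutive layers, so these two lie in a common unit.

Next suppose $z\in V_j$ and $K\subseteq M_j$. Then $x$ and $y$ are both attached to the unit of $z$, contrary to Claim~\ref{pieces}.

Finally suppose $K\subseteq V_j$ and $z\in M_j$. Let $o$ be the option of $z$ at $K$, so that $x,y\in N_o$. If $x$ and $y$ lie in different units, then one of them, say $x$, is attached by (A1) to the unit $\alpha(\ell,o',w)$ containing the other. Since $y\in N_o$, we have $o'=o$. But then (A1) requires $x\notin N_o$, a contradiction. So $x$ and $y$ lie in a common unit.

Now suppose $G_n$ contains an induced copy of $H$, ordered as in (S3). Its first two vertices lie in a piece $\Pi$. Inductively, each later vertex forms a triangle with an edge of $\Pi$. That triangle lies in a piece, which must be $\Pi$ by Claim~\ref{pieces}. So the whole copy lies in $\Pi$. This is impossible, as $\Pi$ induces a blow-up of the $H$-free graph $W$.
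\end{proof}

\begin{claim}\label{nonedges}
For every non-edge of $G_n$, there is a unit to which one end is attached as $u$ and the other as $v$.
\end{claim}

\begin{proof}
Let $xy$ be the non-edge. If $x$ and $y$ lie in sides of the same parity, then (P2) and (M2) give a cluster whose unit $\sigma$ works.

Otherwise, by (P1), we may assume that $x\in M_j$ and that $y$ lies in a cluster $K$ in $V_j$. Let $o$ be the option of $x$ at $K$, so that $y\notin N_o$. If $y$ has layer $\ell-1$ and role $w$, then the unit $\alpha(\ell,o,w)$ of $K$ works, by (A1) and (A2).
\end{proof}

\begin{claim}\label{robust}
Every $(s/h)$-perturbation of $G_n$ contains an induced copy of $H$.
\end{claim}

\begin{proof}
Let $xy$ be a changed pair. By Claims~\ref{pieces} and~\ref{nonedges}, it lies in the piece of a unit $\alpha$, where its image in $W$ is either an edge or the pair $uv$. In both cases, changing this image in $W$ creates an induced copy of $H$, which necessarily uses the images of $x$ and $y$. Let $w_3,\dots,w_h$ be the other vertices of that copy.

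Starting with $x$ and $y$, choose vertices of $\alpha$ with roles $w_3,\dots,w_h$ in turn, so that no new vertex forms a changed pair with an earlier one. At each step, at most $(h-1)s/h<s$ vertices are excluded from a cell of size at least $s$, so this is possible. The only changed pair among the chosen vertices is $xy$. They therefore induce $H$ in the perturbed graph.
\end{proof}

Every unit contains $X$, and $s/h$ has order $n/\log n$. So Claims~\ref{free} and~\ref{robust} prove the first part of Theorem~\ref{main}. The next claim proves the second part.

\begin{claim}\label{linear}
Suppose $u$ and $v$ are twins in $H$. Fix $n_0$ for which $G_{n_0}$ is defined. For $n\geq n_0$, let $G$ be an $n$-vertex blow-up of $G_{n_0}$ whose cells have size at least $s'=\lfloor n/n_0\rfloor$. Then $G$ is $(H,s'/h)$-IS.
\end{claim}

\begin{proof}
The graph $G$ is $H$-free by Claim~\ref{free}. Let $xy$ be a changed pair in an $(s'/h)$-perturbation. By the greedy argument of Claim~\ref{robust}, it suffices to find $h-2$ further cells such that $x$, $y$ and one vertex from each cell induce $H$ once $xy$ alone is changed.

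If $x$ and $y$ lie in different cells, such cells exist because changing any one pair of $G_{n_0}$ creates $H$. Suppose instead that both lie in the cell of $z\in V(G_{n_0})$. The vertex $z$ has a non-neighbour, so by Claim~\ref{nonedges} it plays $u$ or $v$ in an induced copy of $H-uv$. Since $u$ and $v$ are twins, we can take the cells of the other $h-2$ vertices of that copy.
\end{proof}

\section{Proof of the upper bound}

The induced removal lemma changes few pairs in total, but it may change many pairs at a few exceptional vertices. We will take those vertices out and put them back with almost their original neighbourhoods. To make this possible, we first approximate \emph{all} neighbourhoods by finitely many templates, and record the templates as vertex colours.

We use the following special case of the theorem of Austin and Tao \cite{austin} that hereditary properties of coloured hypergraphs are testable. (Their theorem may recolour a few vertices; we delete those vertices instead.) Copies of vertex-coloured graphs are induced and preserve colours.

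\begin{removal}
Let $\mathcal J$ be a finite family of nonempty graphs, vertex-coloured from a fixed finite palette. For every $\eta>0$ there is $\delta>0$ with the following property. If $n$ is large, and a coloured $n$-vertex graph has at most $\delta n^{|V(J)|}$ copies of each $J\in\mathcal J$, then it can be made free of all members of $\mathcal J$ by deleting at most $\eta n$ vertices and changing at most $\eta n^2$ pairs.
\end{removal}

Let $H$ have no twins. Suppose for a contradiction that there are $(H,\eps n_k)$-IS graphs $Q_k$ on $n_k\to\infty$ vertices. Let $Q$ be their ultraproduct along a nonprincipal ultrafilter. It is an infinite $H$-free graph, whose vertex set we call $V$. The phrase ``almost all $k$'' refers to the ultrafilter.

Let $\mu_d$ be the Loeb measure on $V^d$, and put $\mu=\mu_1$. We need only its standard properties (see Elek and Szegedy \cite{elek}). The measure of an ultraproduct of sets is the limit of their densities. Every measurable set differs from such an ultraproduct by a null set. Finally, $\mu_d$ extends the product of $d$ copies of $\mu$.

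\medskip
\textbf{Templates.} For $x\in V$, let $a_x\in L^2(\mu)$ be the indicator function of its neighbourhood. The weak closure $\Omega$ of $\{a_x:x\in V\}$ is weakly compact and consists of $[0,1]$-valued functions. For $\varphi\in\Omega$, the condition
\[
\int_{\{\varphi=0\}}a\,d\mu+\int_{\{\varphi=1\}}(1-a)\,d\mu<\frac{\eps}{4}
\]
on $a$ defines a weakly open neighbourhood of $\varphi$. Choose $\varphi_1,\dots,\varphi_t$ whose neighbourhoods cover $\Omega$.

Give $y\in V$ the colour $(c_1(y),\dots,c_t(y))\in\{0,1,*\}^t$, where $c_i(y)=\varphi_i(y)$ if this value is $0$ or $1$, and $c_i(y)=*$ otherwise. Up to a null set, this colouring is an ultraproduct of colourings of the $Q_k$, for which we use the same notation.

For almost all $k$, we can assign to every $x\in V(Q_k)$ a \emph{type} $i\in\{1,\dots,t\}$ such that
\begin{equation}\label{type}
|\{y\in N(x):c_i(y)=0\}|+|\{y\notin N(x):c_i(y)=1\}|<\eps n_k/4.
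\end{equation}
Otherwise, vertices admitting no type would define a point $x\in V$ with $a_x$ outside our cover.

Each $\varphi_i$ is the weak limit of a sequence $a_{x_{i,1}},a_{x_{i,2}},\dots$, possibly with repetitions. Indeed, choose $x_{i,p}$ so that $a_{x_{i,p}}-\varphi_i$ has inner product at most $1/p$ in absolute value with each earlier difference. These differences are bounded, so they tend weakly to zero. By Ramsey's theorem, after passing to a common subsequence, there is a symmetric matrix $(R_{ij})$ of zeros and ones such that
\[
x_{i,p}\,x_{j,p'}\in E(Q)\iff R_{ij}=1\qquad\text{whenever $i\leq j$ and $p<p'$}.
\]
Here equal vertices count as non-adjacent.

An \emph{extension} of a coloured graph $J$ is obtained by adding any number of new vertices, each with a type, according to two rules.
\begin{itemize}
\item New vertices of types $i$ and $j$ are adjacent exactly when $R_{ij}=1$.
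\item A new vertex of type $i$ is adjacent to $y\in V(J)$ if $c_i(y)=1$, and non-adjacent if $c_i(y)=0$. If $c_i(y)=*$, either choice is allowed.
\end{itemize}
Let $\mathcal J$ be the finite family of coloured graphs that have an extension isomorphic to $H$.

\begin{claim}\label{null}
Every $J\in\mathcal J$ has at least one vertex, and the density of its copies in $Q_k$ tends to zero along the ultrafilter.
\end{claim}

\begin{proof}
Suppose not, and let $J$ have $d\geq0$ vertices. The ultraproduct $T_0\subseteq V^d$ of the sets of labelled copies of $J$ has positive measure; for $d=0$ it is a single point. Fix an extension of $J$ isomorphic to $H$, with new vertices $z_1,\dots,z_q$ listed in non-decreasing order of type.

We choose images for $z_1,\dots,z_q$ in turn. The image of a vertex of type $i$ will be some $x_{i,p}$, with $p$ larger than all indices used before. This guarantees the correct adjacencies among the images. Let $T_l$ be the set of tuples in $T_0$ that have the required adjacencies to the first $l$ images. We maintain that $\mu_d(T_l)>0$.

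Suppose $z_l$ has type $i$. If we map it to $x_{i,p}$, then
\[
\mu_d(T_l)=\int_{T_{l-1}}\ \prod_{j=1}^d b_{j,p}(y_j)\,d\mu_d(y).
\]
Here $b_{j,p}$ is $a_{x_{i,p}}$ or $1-a_{x_{i,p}}$, according as $z_l$ is or is not adjacent to the $j$th vertex of $J$. As $p\to\infty$, the function $b_{j,p}$ tends weakly to a limit $b_j$, which is $\varphi_i$ or $1-\varphi_i$ respectively.

The products $\prod_j b_{j,p}(y_j)$ tend weakly to $\prod_j b_j(y_j)$ in $L^2(\mu_d)$. To see this, note that all these products are bounded and lie in the closed span of the products of one-variable functions. Against such a product, the inner products factorise and so converge.

By the definition of an extension, $\prod_jb_j(y_j)$ is positive almost everywhere on $T_0$. Hence $\mu_d(T_l)>0$ for all large $p$.

A tuple in $T_q$ now completes a map $V(H)\to V$ that preserves adjacency and non-adjacency. Two vertices with the same image would be twins, so the map is injective. This contradicts the fact that $Q$ is $H$-free.
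\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Choose $\eta>0$ with $\eta+8\eta/\eps\leq\eps/8$. By Claim~\ref{null}, there is a graph $G=Q_k$, with $n=n_k>\max(t,8/\eps)$, in which every vertex has a type and to which the removal lemma applies. Fix two distinct vertices $x,x'$ of the same type $i$.

Apply the removal lemma. Let $B$ consist of the deleted vertices, the vertices lying in more than $\eps n/4$ changed pairs, and $x$. Then
\[
|B|\leq\eta n+8\eta n/\eps+1\leq\eps n/4.
\]
Take the repaired graph on $V(G)\setminus B$, and form an extension $G'$ by putting back the vertices of $B$ with their types. Wherever there is a choice, follow $G$.

The graph $G'$ is $H$-free, since the part of a copy of $H$ lying outside $B$ would belong to $\mathcal J$. At each vertex, $G'$ differs from $G$ in at most $\eps n/4+|B|\leq\eps n/2$ pairs. For vertices outside $B$ this follows from the definition of $B$, and for vertices in $B$ it follows from \eqref{type}.

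First suppose that $c_i(y)=*$ for some $y\notin B$. Changing $xy$ in $G'$ gives another extension, which is $H$-free for the same reason. At least one of the two differs from $G$, and it is an $H$-free $\eps n$-perturbation of $G$.

Otherwise, \eqref{type} shows that the neighbourhoods of $x$ and $x'$ in $G$ differ in at most $\eps n/2+|B|\leq3\eps n/4$ vertices. Change the pairs of $G$ at $x'$ so that $x'$ becomes a twin of $x$, and also change the pair $xx'$. The result is an $\eps n$-perturbation of $G$. A copy of $H$ in it cannot use both twins, and deleting either twin leaves a graph isomorphic to $G-x'$. So this perturbation is $H$-free.

In both cases $G$ is not $(H,\eps n)$-IS, which is the desired contradiction.
\end{proof}

We end with a remark on the scope of the construction. Solidity was used only to exclude $H$, and it is enough to exclude an induced subgraph of $H$. Suppose that $H$ has a solid induced subgraph $F$, an edge $uv$ and a non-edge $ab$ such that $H-uv$ and $H+ab$ are $F$-free. The same proof, with all graphs kept $F$-free, then gives $(H,cn/\log n)$-IS graphs of every large order.

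Our results do not give a full classification of the graphs $H$ that have a finite $H$-IS graph. They also leave open the exact order, between $n/\log n$ and $o(n)$, of the largest $r$ for which an $n$-vertex $(H,r)$-IS graph exists when $H$ is solid and has no twins.

\end{document}
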